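\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}

\title{Idempotents and small subfamilies for the joint spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a bounded set of complex $d\times d$ matrices with joint spectral radius $1$. Breuillard asked whether the complex convex hull of the short products of $S$ always contains a multiple $cP$ of a non-zero idempotent with $1/c$ polynomial in $d$. We show that it does not: with products of length at most $N\ge d$, one cannot guarantee more than $c=8\exp\big(-d/(5\log(8N/d))\big)$. Conversely, $c=(128d)^{-d}$ can be attained with products of polynomial length. We also prove a Helly-type theorem: for compact $S$, some $d$ members of $S$ have joint spectral radius at least $1/d$, and some $242d/\varepsilon$ members have joint spectral radius at least $1-\varepsilon$. The linear dependence of these cardinalities on $d$ is optimal.
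\end{abstract}

\maketitle

\section{History and results}

The joint spectral radius, introduced by Rota and Strang in 1960 \cite{RS60}, measures the fastest growth of products of matrices. For a bounded set $S\subset M_d(\CC)$, let $S^n$ be the set of products of $n$ members of $S$, and let $\|S\|=\sup_{A\in S}\|A\|$, where the operator norm comes from any norm on $\CC^d$. Then
\[
\rho(S)=\lim_{n\to\infty}\|S^n\|^{1/n}=\inf_{n\ge1}\|S^n\|^{1/n}.
\]
Write $\Lambda(A)$ for the spectral radius of a matrix $A$, and put $\Lambda(S)=\sup_{A\in S}\Lambda(A)$. Berger and Wang \cite{BW92} proved that $\rho(S)=\limsup_n\Lambda(S^n)^{1/n}$. In 2003, Bochi \cite{B03} showed that the eigenvalues of products of bounded length already determine $\rho(S)$ up to a factor depending only on $d$.

The dependence on the dimension was studied by Breuillard \cite{Br21}. Let $N_2(d)$ be the least $N$ such that $\max_{k\le N}\Lambda(S^k)^{1/k}\ge\rho(S)/2$ for every $S$. He proved that $d\le N_2(d)\le d^{3+o(1)}$. He also derived Bochi's theorem from a statement about idempotents. Let $\ell(d)$ be the least $k$ such that $S\cup\dots\cup S^k$ always spans the algebra generated by $S$. By a theorem of Shitov \cite{S19}, $d\le\ell(d)\le2d\log_2d+4d$. Claim~1 of \cite{Br21} asserts that there is $c'(d)>0$ with the following property: if $\rho(S)=1$, then the complex convex hull of $S\cup\dots\cup S^{\ell(d)}$ contains $c'(d)P$ for some non-zero idempotent $P$.

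The argument for this claim is by compactness, and the effective versions discussed in \cite{Br21} lead to doubly exponential constants. Breuillard raised two questions \cite[Section~1]{Br21}: how sharp is the bound $d^{3+o(1)}$ on $N_2(d)$, and is there a polynomial bound on $c'(d)$?

In this note we answer the second question in the negative, and show that the answer stays negative for much longer products. We do not settle the first question. We do find the correct order, which is $d$, when the length of the product is replaced by the number of its distinct factors.

Denote the complex convex hull of the products of length at most $N$ by
\[
H_N(S)=\Big\{\sum_i\alpha_iW_i:\ W_i\in S\cup\dots\cup S^N,\ \sum_i|\alpha_i|\le1\Big\},
\]
where the sums are finite. Let $c_N(S)$ be the supremum of those $c\ge0$ for which $cP\in H_N(S)$ for some non-zero idempotent $P$. Let $c(d,N)$ be the infimum of $c_N(S)$ over all bounded $S\subset M_d(\CC)$ with $\rho(S)=1$. Logarithms without a subscript are natural.

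\begin{theorem}\label{thm:upper}
For all $N\ge d\ge1$ there is a diagonal matrix $D\in M_d(\CC)$ with $\Lambda(D)=1$ such that
\[
c(d,N)\le c_N(\{D\})\le8\exp\Big(-\frac{d}{5\log(8N/d)}\Big).
\]
\end{theorem}

Since $c'(d)\le c(d,\ell(d))$, Shitov's estimate gives the answer to Breuillard's second question.

\begin{corollary}\label{cor:answer}
There is no polynomial bound on $1/c'(d)$. In fact,
\[
c'(d)\le8\exp\Big(-\frac{d}{5\log(16\log_2d+32)}\Big).
\]
\end{corollary}

A linear bound on $\ell(d)$ would make this estimate exponential in $d$; for generating sets of the full matrix algebra, such a bound has been announced in \cite{P26}. Theorem~\ref{thm:upper} also shows that for fixed $a>0$, the inequality $c(d,N)\ge d^{-a}$ requires $\log N$ to be at least of order $d/\log d$.

The next result goes in the opposite direction.

\begin{theorem}\label{thm:lower}
If $N\ge3d^3\log_2(9d)$, then
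\[
c(d,N)\ge(128d)^{-d}.
\]
Moreover, there is an absolute constant $C$ such that if $d\ge2$, $N\ge d^2$ and $A\in M_d(\CC)$ satisfies $\Lambda(A)=1$, then
\[
c_N(\{A\})\ge N^{-C}\exp(-Cd/\log N).
\]
\end{theorem}

Thus, for every fixed integer $a\ge4$,
\[
c(d,d^a)=\exp\big(-d^{1+o(1)}\big).
\]
For single matrices, the order $d/\log N$ of the exponent in Theorem~\ref{thm:upper} is exact when $d$ is large and $d^2\le N\le e^{\sqrt d}$. We give no lower bound at the length $\ell(d)$ itself.

\medskip

We now turn to the number of matrices that are needed to certify that the joint spectral radius is large. The main tool is the following estimate, which contains no factor growing with $d$ in each step of the product.

\begin{theorem}\label{thm:decay}
Let $\CC^d$ be equipped with any norm, and let $0<\gamma\le1$. If $S\subset M_d(\CC)$ satisfies $\|S\|\le1$ and $\rho(S)<e^{-\gamma}$, then for every $n\ge1$,
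\[
\|S^n\|\le\exp(120d-\gamma n/2).
\]
\end{theorem}

A nilpotent Jordan block shows that $120d$ cannot be replaced by a number smaller than $(d-1)/2$. The closest earlier estimates are Bochi's inequality $\|S^d\|\le C_0(d)\rho(S)\|S\|^{d-1}$, whose proof gives a superpolynomial $C_0(d)$ (see \cite{B03,K09}), and Breuillard's inequality $\|S^{n}\|\le2^7d^4\rho(S)\|S\|^{n-1}$ with $n=2d^2$ \cite{Br21}. Our Helly-type theorem reads as follows.

\begin{theorem}\label{thm:helly}
Let $S\subset M_d(\CC)$ be non-empty and compact, and let $0<\varepsilon<1$. Then there are subsets $S_1,S_2\subseteq S$ with $|S_1|\le d$ and $|S_2|\le242d/\varepsilon$ such that
\[
\rho(S_1)\ge\frac{\rho(S)}{d}\quad\text{and}\quad\rho(S_2)\ge e^{-\varepsilon}\rho(S).
\]
\end{theorem}

No such estimate is possible with fewer than $d$ matrices. Indeed, the set of matrix units $\{E_{12},E_{23},\dots,E_{d-1,d},E_{d1}\}$ has joint spectral radius $1$, while each of its proper subsets generates a nilpotent algebra.

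By Theorem~\ref{thm:helly} and the Berger--Wang theorem, there is a product $W\in S^k$ with at most $484d$ distinct factors for which $\Lambda(W)^{1/k}\ge\rho(S)/2$. We expect that repetitions of factors do not change the order of magnitude, which would answer Breuillard's first question.

\begin{conjecture}
There is an absolute constant $C$ such that $N_2(d)\le Cd$.
\end{conjecture}

Several ingredients of our proofs are known. The eigenvalues in Theorem~\ref{thm:upper} cluster geometrically, like the nodes in Newman's rational approximation of $|x|$ \cite{N64}. For Theorem~\ref{thm:lower} we follow Breuillard's idea \cite{Br21} of finding an approximate linear relation along a trajectory. In place of his Siegel-type lemma we select vectors of maximal determinant. This selection goes back to Auerbach, and we use it in the form in which Almendra-Hern\'andez, Ambrus and Kendall apply it in the proof of \cite[Theorem~1]{AAK21}. Auerbach bases also appear in the proof of the H\"older continuity of $\rho$ presented in \cite{CS26}. The proof of Theorem~\ref{thm:decay} uses Peetre's $K$- and $J$-functionals and the decomposition behind the fundamental lemma of interpolation theory \cite[Chapter~3]{BL76}.

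\section{Proofs}

We use three standard facts, all of which can be found in \cite[Section~2]{Br21}. First, $\rho(S)$ is the infimum of $\|S\|$ over all norms on $\CC^d$ (Rota and Strang). Second, the joint spectral radius of a block triangular set is the largest of the joint spectral radii of its diagonal blocks. Third, if $S$ is compact and has no non-trivial common invariant subspace, then there is a norm $v$ with $\max_{A\in S}v(Ax)=\rho(S)v(x)$ for all $x$ (Barabanov).

For a polynomial $q$, we write $\|q\|_1$ for the sum of the moduli of its coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Set
\[
L=\log(8N/d),\qquad r=\exp\Big(\frac{d}{8LN}\Big),\qquad U=\artanh(1/r).
\]
Since $2<L\le3N/d$ and $r-1\ge d/(8LN)$, we have
\begin{equation}\label{eq:U}
U=\frac12\log\Big(1+\frac2{r-1}\Big)\le\frac12\log\Big(1+\frac{48N^2}{d^2}\Big)\le L.
\end{equation}
For $0\le j\le d$, let $u_j=jU/d$ and $\lambda_j=r\tanh u_j$. Then $0=\lambda_0<\lambda_1<\dots<\lambda_d=1$. Let $D=\diag(\lambda_1,\dots,\lambda_d)$.

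Suppose that $cP\in H_N(\{D\})$, where $c>0$ and $P$ is a non-zero idempotent. Then $cP=q(D)$ for a polynomial $q$ of degree at most $N$ with $q(0)=0$ and $\|q\|_1\le1$. Each $q(\lambda_j)$ equals $0$ or $c$, and at least one of them equals $c$. In particular, $c\le1$.

Consider $f=q(q-c)$. It vanishes at $\lambda_0,\dots,\lambda_d$, and on the disc $|z|\le r$ it satisfies $|f(z)|\le2r^{2N}=2e^{d/(4L)}$. By continuity, there is $x\in[0,1]$ with $|q(x)|=c/2$, and so
\begin{equation}\label{eq:flower}
|f(x)|\ge c^2/4.
\end{equation}
Write $x=r\tanh u$ with $u\in[0,U]$. We divide $f$ by the Blaschke product of the disc $|z|\le r$ with zeros $\lambda_j$. The maximum principle gives
\begin{equation}\label{eq:blaschke}
|f(x)|\le2e^{d/(4L)}\prod_{j=0}^d\Big|\frac{r(x-\lambda_j)}{r^2-\lambda_jx}\Big|
=2e^{d/(4L)}\prod_{j=0}^d|\tanh(u-u_j)|.
\end{equation}

Let $m=\lfloor d/(2L)\rfloor$, so that $m\le d/4$. At least $m$ of the points $u_j$ lie on one side of $u$. By \eqref{eq:U}, for $1\le k\le m$ the $k$th closest of them is at distance at most $kU/d\le k/(2m)$ from $u$. We have $|\tanh t|\le\min\{1,|t|\}$, and the AM--GM inequality gives $(m-1)!\le(m/2)^{m-1}$ for $m\ge1$. Hence the last product in \eqref{eq:blaschke} is at most
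\[
\prod_{k=1}^m\frac{k}{2m}\le2\cdot4^{-m}\le8\cdot2^{-d/L},
\]
which also holds when $m=0$. As $\log2-1/4>2/5$, it follows from \eqref{eq:flower} and \eqref{eq:blaschke} that $c^2\le64e^{-2d/(5L)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\rho(S)=1$, and set
\[
\delta=(9d)^{-d-1},\qquad n=\lfloor3d^2\log_2(9d)\rfloor.
\]
Then $2^n\ge(2/\delta)^d$. We first show that there is a matrix $B$ with
\begin{equation}\label{eq:B}
B\in2d\,H_n(S)\quad\text{and}\quad\Lambda(B)\ge1/2.
\end{equation}

Choose a norm with $\|S\|\le2^{1/n}$. Since $\|S^n\|\ge1$, there are $A_1,\dots,A_n\in S$ and a unit vector $x_0$ such that the vectors $x_t=A_t\cdots A_1x_0$ satisfy $\|x_n\|\ge1/2$. Then $1/4\le\|x_t\|\le2$ for all $t$. Let $e_1,\dots,e_d$ be unit vectors whose determinant has maximal modulus, and normalize the determinant so that this modulus is $1$.

For $0\le i\le n$, let $V_i$ be the largest modulus of the determinant of $d$ vectors from
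\[
X_i=\{x_i,\dots,x_n\}\cup\{\delta e_1,\dots,\delta e_d\}.
\]
We have $V_0\le2^d$ and $V_n\ge\delta^d$, so $V_i\le2V_{i+1}$ for some $i<n$. Expand $x_i$ in a basis from $X_{i+1}$ which attains $V_{i+1}$. By Cramer's rule, all $d$ coefficients have modulus at most $2$. Since $x_t=A_t\cdots A_{i+1}x_i$ for $t>i$, we obtain
\[
x_i=Bx_i+y,\qquad B\in2d\,H_n(S),\qquad\|B\|\le4d,\qquad\|y\|\le2d\delta.
\]
Suppose that all eigenvalues $\mu_1,\dots,\mu_d$ of $B$ have modulus less than $1/2$. The Cayley--Hamilton theorem gives
\[
(I-B)^{-1}=\sum_{k=1}^d\frac{(B-\mu_1I)\cdots(B-\mu_{k-1}I)}{(1-\mu_1)\cdots(1-\mu_k)},
\]
because the sum telescopes after multiplication by $I-B$. Its norm is at most $2\sum_{k=1}^d(8d+1)^{k-1}\le(9d)^d$. Therefore $\|x_i\|\le2d\delta(9d)^d=2/9$, a contradiction. This proves \eqref{eq:B}.

Next, let $E\in M_d(\CC)$ be any matrix with $\Lambda(E)=1$. Let $z_1,\dots,z_d$ be its eigenvalues, put $z_0=0$, and let $\omega(z)=\prod_{j=0}^d(z-z_j)$. By Chebyshev's theorem, a monic polynomial of degree $d+1$ has modulus at least $2\cdot4^{-d-1}$ somewhere on $[0,1]$. Apply this to $\prod_j(t-|z_j|)$, which vanishes at $0$ and at $1$. We get $\tau\in(0,1)$ such that $|\omega(\zeta)|\ge2\cdot4^{-d-1}$ whenever $|\zeta|=\tau$. Define
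\begin{equation}\label{eq:q}
q(z)=1-\frac1{2\pi i}\oint_{|\zeta|=\tau}\frac{\omega(\zeta)-\omega(z)}{\omega(\zeta)(\zeta-z)}\,d\zeta.
\end{equation}
This is a polynomial of degree at most $d$. Since $\omega(0)=0$, we have $q(0)=0$. Since $\omega(E)=0$, the matrix $q(E)$ is the Riesz projection associated with the eigenvalues of modulus greater than $\tau$. It is therefore a non-zero idempotent. As a polynomial in $z$, the quotient $(\omega(\zeta)-\omega(z))/(\zeta-z)$ has $\|\cdot\|_1$-norm at most $(d+1)\|\omega\|_1\le(d+1)2^d$. Hence
\begin{equation}\label{eq:qnorm}
\|q\|_1\le2(d+1)8^d\le32^d.
\end{equation}

Take $E=B/\Lambda(B)$. By \eqref{eq:B}, $E^k\in(4d)^kH_{kn}(S)$ for all $k\ge1$. So \eqref{eq:qnorm} gives $q(E)\in(128d)^dH_{dn}(S)$, and the first assertion follows.

For the second assertion, take $E=A$. By \eqref{eq:qnorm} and $d\le\sqrt N$, we may assume that $N$ exceeds any given absolute constant. Let $r=1+N^{-1/4}$ and
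\[
b(z)=\prod_{j=0}^d\frac{r(z-z_j)}{r^2-\overline{z_j}z}.
\]
Write $|z_j|=r\tanh u_j$. On the circle $|\zeta|=r\tanh u$ we have $|b(\zeta)|\ge\prod_j|\tanh(u-u_j)|$. We also have $\artanh(1/r)\ge\frac18\log N$, and the function $\log|\tanh t|$ is integrable on $\RR$. Averaging over $0<u<\artanh(1/r)$, we find $\tau\in(0,1)$ such that
\[
|b(\zeta)|\ge\exp(-C_1d/\log N)\quad\text{for }|\zeta|=\tau,
\]
where $C_1$ is an absolute constant.

Define $q$ by \eqref{eq:q} with this $\tau$ and with $b$ in place of $\omega$. Now $q$ is holomorphic near the disc $|z|\le r$. As before, $q(0)=0$ and $q(A)$ is a non-zero idempotent. On the circle $|z|=r$,
\[
|q(z)|\le Q:=3N^{1/4}\exp(C_1d/\log N),
\]
so the $k$th Taylor coefficient of $q$ has modulus at most $Qr^{-k}$.

For every $k>N$, replace $z^k$ in the Taylor series by its remainder modulo $\omega$. This changes neither $q(0)$ nor $q(A)$. The $j$th divided difference of $z^k$ at points of the closed unit disc has modulus at most $\binom kj$. By Newton's interpolation formula, the remainder thus has $\|\cdot\|_1$-norm at most $\sum_{j\le d}\binom kj2^j\le(3k)^d$. We obtain a polynomial $\tilde q$ of degree at most $N$ with
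\[
\|\tilde q\|_1\le Q\Big(\sum_{k\ge1}r^{-k}+\sum_{k>N}r^{-k}(3k)^d\Big)\le Q\,(N^{1/4}+1).
\]
In the last step we used that $N$ is large, and that $r^{-k}\le\exp(-k^{3/4}/2)$ and $d\le\sqrt k$ for $k>N$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Call a norm $|\cdot|$ on $\CC^d$ a \emph{$(\beta,\lambda)$-norm} if
\[
\|x\|\le|x|\le e^\lambda\|x\|\quad\text{and}\quad|Ax|\le e^{-\beta}|x|\qquad(x\in\CC^d,\ A\in S).
\]
We prove the following claim for $0<\beta\le1$ and $0<\delta\le1/2$:
\begin{equation}\label{eq:claim}
\text{if there is a $(\beta,\lambda)$-norm, then there is a $\big((1-\delta)\beta,\ \tfrac\lambda2+\tfrac{5d}{\delta}\big)$-norm.}
\end{equation}

Let $|\cdot|$ be a $(\beta,\lambda)$-norm. For $s\in\RR$, define the norms
\[
K(s,x)=\min_{x=y+z}\big(\|y\|+e^{-s}|z|\big),\qquad J(s,x)=\max\{\|x\|,e^{-s}|x|\}.
\]
Then $K(s,x)=\|x\|$ for $s\le0$, and $K(s,x)=e^{-s}|x|$ for $s\ge\lambda$. Applying $A\in S$ to a decomposition of $x$, we see that
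\begin{equation}\label{eq:shift}
K(s,Ax)\le K(s+\beta,x).
\end{equation}
Put $h=(\log4)/\delta$, so that $e^{-h/2}\le e^{-\delta h}=1/4$. Call $s$ a \emph{peak} if $J(s,w)\le e^hK(s,w)$ for some $w\ne0$.

We first show that at most $d$ peaks can have mutual distances at least $3h$. Let $s_1,\dots,s_m$ be such peaks. Choose $w_j$ with $K(s_j,w_j)=1$ and $J(s_j,w_j)\le e^h$. Choose linear functionals $f_j$ with $f_j(w_j)=1$ and $|f_j(x)|\le K(s_j,x)$ for all $x$. Then
\[
|f_i(w_j)|\le\min\{\|w_j\|,e^{-s_i}|w_j|\}\le e^h\min\{1,e^{s_j-s_i}\}.
\]
The matrix with entries $e^{(s_i-s_j)/2}f_i(w_j)$ has unit diagonal, and its $(i,j)$ entry has modulus at most $e^he^{-|s_i-s_j|/2}$. In each row, the moduli of the off-diagonal entries add up to at most
\[
2e^h\sum_{k\ge1}e^{-3hk/2}\le2e^h\sum_{k\ge1}(4e^h)^{-k}<1.
\]
So the matrix is invertible, the vectors $w_j$ are linearly independent, and $m\le d$.

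Take a maximal family $s_1,\dots,s_m$ of such peaks, and let
\[
Z=\bigcup_{j=1}^m[s_j-3h,\,s_j+3h+1].
\]
The measure of $Z$ is at most $7hd\le10d/\delta$, and $[s,s+1]\subseteq Z$ for every peak $s$. Let $\psi$ be the continuous piecewise linear function with $\psi(0)=0$ which has slope $1-\delta$ on $Z$ and slope $1/2$ elsewhere. Define
\[
|x|_*=\max_{s\in\RR}e^{\psi(s)}K(s,x).
\]
The maximum is attained in $[0,\lambda]$. Hence $|\cdot|_*$ is a norm, and
\[
\|x\|\le|x|_*\le e^{\psi(\lambda)}\|x\|,\qquad\psi(\lambda)\le\frac\lambda2+\frac{5d}\delta.
\]

Next, we show that for $x\ne0$, every $s$ at which the maximum is attained is a peak. We may assume that $K(s,x)=1$. The slopes of $\psi$ lie between $1/2$ and $1-\delta$, so maximality gives
\[
K(s+h,x)\le e^{-h/2}\le\tfrac14,\qquad K(s-h,x)\le e^{(1-\delta)h}=\tfrac14e^h.
\]
Let $x=y_++z_+=y_-+z_-$ be optimal decompositions at $s+h$ and at $s-h$. Then
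\[
\|y_+\|\le\tfrac14,\quad e^{-s}|z_+|\le\tfrac14e^h,\quad\|y_-\|\le\tfrac14e^h,\quad e^{-s}|z_-|\le\tfrac14.
\]
Consider
\[
w=x-y_+-z_-=y_--y_+=z_+-z_-.
\]
The first expression gives $K(s,w)\ge1/2$, and the other two give $J(s,w)\le e^h/2$. Thus $s$ is a peak.

Now let $A\in S$ and $Ax\ne0$, and let $s$ attain the maximum which defines $|Ax|_*$. Then $[s,s+\beta]\subseteq Z$, and by \eqref{eq:shift},
\[
|Ax|_*\le e^{\psi(s)}K(s+\beta,x)\le e^{\psi(s)-\psi(s+\beta)}|x|_*=e^{-(1-\delta)\beta}|x|_*.
\]
This proves \eqref{eq:claim}.

Since $\rho(S)<e^{-\gamma}$, there is a $(\gamma,\lambda_0)$-norm for some finite $\lambda_0$. Let $\delta_j=\frac14(\frac23)^j$, so that $\sum_{j\ge1}\delta_j=1/2$. Apply \eqref{eq:claim} with $\delta=\delta_k,\delta_{k-1},\dots,\delta_1$, in this order. We arrive at a $(\beta,\lambda)$-norm with $\beta\ge\gamma/2$ and
\[
\lambda=2^{-k}\lambda_0+\sum_{j=1}^k2^{1-j}\,\frac{5d}{\delta_j}\le2^{-k}\lambda_0+120d.
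\]
Consequently, $\|S^n\|\le\exp(2^{-k}\lambda_0+120d-\gamma n/2)$. It remains to let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
We may assume that $\rho(S)=1$.

To find $S_1$, put $S$ in block triangular form with irreducible diagonal blocks. It is enough to select matrices for a block whose joint spectral radius is $1$, so we may assume that $S$ is irreducible. Then the set of transposes is irreducible as well. Let $v$ be a norm with $\max_{A\in S}v(A^{\mathsf T}y)=v(y)$ for all $y$, and let
\[
M=\{x:\ |y^{\mathsf T}x|\le v(y)\text{ for all }y\},\qquad X=\bigcup_{A\in S}AM.
\]
By duality, $v(y)=\max_{x\in M}|y^{\mathsf T}x|$. Hence also $v(y)=\max_{x\in X}|y^{\mathsf T}x|$, and the compact set $X$ spans $\CC^d$.

Choose vectors $A_1x_1,\dots,A_dx_d\in X$, with $A_i\in S$ and $x_i\in M$, whose determinant has maximal modulus. By Cramer's rule, every point of $X$ is a linear combination of them with coefficients of modulus at most $1$. Therefore, for every $y$,
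\[
v(y)\le\sum_{i=1}^d|y^{\mathsf T}A_ix_i|\le d\max_{1\le i\le d}v(A_i^{\mathsf T}y).
\]
By iteration, for every $n$ some product of $n$ of the matrices $A_i^{\mathsf T}$ has operator norm at least $d^{-n}$. Thus $S_1=\{A_1,\dots,A_d\}$ satisfies $\rho(S_1)\ge1/d$.

To find $S_2$, let $n=\lceil241d/\varepsilon\rceil\le242d/\varepsilon$ and $\eta=1/(3n+3)$. Choose a norm with $\|S\|\le e^\eta$. Since $\|S^n\|\ge1$, there is $W\in S^n$ with $\|W\|\ge e^{-\eta}$. Let $S_2$ be the set of factors of $W$. If $\rho(S_2)<e^{-\varepsilon}$, then Theorem~\ref{thm:decay} applies to $e^{-\eta}S_2$ with $\gamma=\varepsilon$, and gives
\[
e^{-1/3}=e^{-(n+1)\eta}\le\|e^{-n\eta}W\|\le\exp(120d-\varepsilon n/2)\le e^{-d/2}.
\]
This contradiction completes the proof.
\end{proof}

\noindent
{\em Remark.}
The last argument applies to every sufficiently long product of nearly maximal norm. Suppose that $\|S\|=\rho(S)$ for some norm, and that a product of length $n\ge241d/\varepsilon$ has norm $\rho(S)^n$. Then the factors of this product have joint spectral radius at least $e^{-\varepsilon}\rho(S)$, even if the product itself is nilpotent.

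\end{document}
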